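\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Vol}{Vol}

\title{\bfseries Isolated singularities of solutions to the Yamabe equation beyond dimension twenty-nine}
\author{Claude}
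\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For general smooth metrics, pointwise Fowler asymptotics at isolated singularities of the Yamabe equation hold exactly in dimensions $n\le29$. We show that the classification continues past this threshold in the sense of spherical means. For $30\le n\le37$ and every smooth metric, a positive solution is either of lower order than $|x|^{-(n-2)/2}$ in the mean, or has the refined Fowler expansion up to a nonnegative term of relative mean size $O(|x|^4)$. The same holds in every dimension $n\ge30$ under a power bound on the growth of the volume.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study positive smooth solutions of the Yamabe equation
\begin{equation}\label{eq:yamabe}
 -L_gu=n(n-2)u^p\quad\text{in }B_1\setminus\{0\},
\end{equation}
where the metric $g$ is smooth on the whole ball $B_1\subset\R^n$, $n\ge3$, and
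\[
 a=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad c(n)=\frac{n-2}{4(n-1)},\qquad
 L_g=\Delta_g-c(n)\operatorname{Scal}_g .
\]
The model singularities are the Fowler solutions $u_F(r)=r^{-a}v_F(-\log r)$. Here $v_F$ is a positive periodic, possibly constant, solution of $v_F''-a^2v_F+n(n-2)v_F^p=0$.

For the flat metric, Caffarelli--Gidas--Spruck \cite{CGS} proved that a solution with a nonremovable singularity is asymptotic to a Fowler solution, and Korevaar--Mazzeo--Pacard--Schoen \cite{KMPS} found the next term. General metrics were treated by Marques \cite{Mar} for $n\le5$, by Xiong--Zhang \cite{XZ} for $n=6$, and by Han--Xiong--Zhang \cite{HXZ} under additional hypotheses. Han, Jiang, Wang, Xiong and Zhang \cite[Theorem 1.1]{I} then settled the range $7\le n\le29$. In \cite{II} they showed that the pointwise statement is false for every $n\ge30$: there are solutions with $u\ge c|x|^{-a}$ and $\limsup_{x\to0}|x|^{n-2}u=\infty$, for a metric whose Weyl tensor vanishes to infinite order at the origin.

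For $n\ge30$, the results of \cite{I} apply to solutions that are assumed to satisfy the critical upper bound $u\le C|x|^{-a}$. They leave open what an arbitrary solution looks like. Our main theorem classifies all solutions in eight further dimensions, with no hypothesis on $g$ or $u$.

\begin{theorem}\label{thm:main}
Let $30\le n\le37$, and let $u$ be a positive solution of \eqref{eq:yamabe}. In geodesic normal coordinates centered at the origin, exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\fint_{\partial B_r}u=o(r^{-a})$ as $r\to0$. If the Weyl tensor vanishes to infinite order at the origin, then in this case $\fint_{\partial B_r}|u-c_0|=O(r)$ for some constant $c_0>0$.
\item There are a Fowler solution $u_F$, a vector $\xi\in\R^n$, an exponent $\beta>1$, and a function $w\ge0$ such that
\begin{equation}\label{eq:main}
 u(x)=u_F(|x|)+(\xi\cdot x)\bigl[|x|u_F'(|x|)+(n-2)u_F(|x|)\bigr]+O(|x|^\beta)u_F(|x|)+w(x)
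\end{equation}
as $x\to0$, and
\begin{equation}\label{eq:w}
 \fint_{\partial B_r}\frac w{u_F}+\fint_{B_r}\Bigl(\frac w{u_F}\Bigr)^p=O(r^4).
\end{equation}
\end{enumerate}
\end{theorem}

With $w=0$, \eqref{eq:main} is the expansion of \cite[Theorem 1.1]{I}. The examples of \cite{II} show that $w$ cannot be omitted. Since $w\ge0$, the lower half of that expansion still holds at every point. In particular, $u\ge c|x|^{-a}$ in case (ii), and $u^{4/(n-2)}g$ is complete toward the origin. By Chebyshev's inequality, the upper half holds outside a set that occupies a fraction $O(r^2)$ of each sphere $\partial B_r$.

In the remaining dimensions we need a bound on the volume
\[
 \Vol(r)=\int_{B_{1/2}\setminus B_r}u^{2n/(n-2)}\,dV_g .
\]

\begin{theorem}\label{thm:all}
Let $n\ge30$, and let $u$ be a positive solution of \eqref{eq:yamabe}. The conclusion of Theorem \ref{thm:main} holds in each of the following cases:
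\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Vol(r)=O(r^{-124/(n-2)})$;
\item the Weyl tensor vanishes to infinite order at the origin, and $\Vol(r)=O(r^{-\gamma})$ for some $\gamma>0$.
\end{enumerate}
\end{theorem}

Thus the number of bubbles in $B_{2r}\setminus B_r$ may grow like a power of $1/r$, and their heights are unrestricted. Under the critical upper bound we have $\Vol(r)=O(\log(1/r))$, and (i) implies removability \cite[Lemma 4.5]{I}. Hence Theorem \ref{thm:all} also extends the lower bound of \cite[Theorem 1.3]{I} in these dimensions.

We do not claim that $37$ is optimal. This number enters only through Proposition \ref{prop:algebra}, whose second assertion is false for $n=44$ (Remark \ref{rem:44}). We have not decided whether the volume hypothesis can be dropped in all dimensions. The solutions with many bubbles of Gong--Li \cite{GL} lead us to expect that it cannot. In case (i) we obtain no rate when the Weyl tensor vanishes to finite order.

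\subsection*{Overview of the proofs}

\noindent\textbf{Notation.}
From now on $n\ge30$, and balls are Euclidean balls in the normal coordinates. We write $S^\lambda$ for the $\lambda$-neighborhood of a set $S$, and $\langle y\rangle=1+|y|$. Constants $c,C$ may depend on $n,g,u$ and on parameters already fixed. We set
\[
 d=\Bigl\lfloor\frac{n-2}4\Bigr\rfloor,\qquad \eta=\frac1{12a}.
\]
A \emph{bubble} with center $z$ is a function $U(y)=\mu^a(\mu^2+|y-z|^2)^{-a}$. Its \emph{Jacobi fields} are the linear combinations of its derivatives in $(\mu,z)$. For $b>0$, the set $\cU_b$ of bubbles with $\int_{B_1}U^p\ge b$ is compact.

\medskip
\noindent\textbf{The upper bound in the mean.}
For $n\ge30$, bubbles away from the origin cannot be excluded, so we estimate their total mass $\int u^p$. We use an induction on scales. If the smaller bubbles carried by a given bubble have negligible mass, then the Pohozaev quadratic form of Khuri--Marques--Schoen \cite{KMS} is nonpositive on the local jet of the metric, and the size of this jet controls the interaction of the bubble with the rest of the solution. This step adapts the main idea of \cite[Section 3]{I}, which combines the sign of the nonlinear remainder with an $L^1$ estimate.

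Suppose that the jet has degree $D$ and that its Weyl tensor is invariant under exactly $m$ independent translations. Bubbles of this kind lie near a set of dimension $m$. We show that those of relative scale $\eps$ have total mass at most about $\eps^{2D-m/2}$ times the square of the size of the metric at unit scale. The induction therefore closes if $m<4D$. We prove this inequality for $n\le37$ by expanding the quadratic form in orthogonal polynomials. The scale invariant mass that we use comes from Pacard's partial regularity theory \cite{Pac}. Counting by the number of symmetries follows the idea of quantitative stratification \cite{CN}, and is carried out by Yomdin's polynomial approximation method \cite{YC}.

\medskip
\noindent\textbf{The lower bound.}
As in \cite{CL,Mar,I}, we must exclude a chain of bubbles at the origin with degenerating necks. The positivity of the first nonzero jet, used for this purpose in \cite{I}, shows that the neck sizes cannot decrease quickly. The Pohozaev identity for a regular part of $u$ shows that they must.

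\subsection*{Organization of the rest of the paper}

Section \ref{sec:prelim} collects the potential estimates and the facts about metric jets. Section \ref{sec:upper} estimates the mass of the bubbles away from the origin. Section \ref{sec:peaks} treats the scales centered at the origin, and Section \ref{sec:fowler} completes the proofs. Appendix \ref{app} contains the analysis of the quadratic form.

\section{Preliminaries}\label{sec:prelim}

\subsection{The scale invariant mass}

Fix $r_0$ so small that the normal coordinates cover $B_{6r_0}$ and $-L_g$ is coercive there. The Dirichlet Green function $G$ of $-L_g$ on $B_{4r_0}$ satisfies $G(x,y)\le C|x-y|^{2-n}$, and the reverse inequality holds on $B_{3r_0}$. By \cite[Lemma 2.2]{I}, $u^p$ is integrable and \eqref{eq:yamabe} holds across the origin in the sense of distributions. Hence
\begin{equation}\label{eq:green}
 u=n(n-2)G[u^p]+u_*\quad\text{in }B_{4r_0},
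\end{equation}
where $u_*$ is smooth and positive and $L_gu_*=0$. Define
\[
 \Phi(x,\lambda)=\lambda^{-a}\int_{B_\lambda(x)\cap B_{4r_0}}u^p .
\]

\begin{lemma}\label{lem:mass}
The function $\Phi$ is bounded. For $x,y\in B_{2r_0}$ and $\lambda\le r_0$,
\begin{equation}\label{eq:twosided}
 \frac{c\,\lambda^a\Phi(x,\lambda)}{(\lambda+|y-x|)^{2a}}\le u(y)\le
 C_1\lambda^{-a}+C_1\int_{B_{\lambda/2}(y)}|y-z|^{2-n}u(z)^p\,dz .
\end{equation}
If $\Phi(0,r)\to0$ as $r\to0$, then $\fint_{\partial B_r}u=o(r^{-a})$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:green}. Integrating its $p$th power over $B_\lambda(x)$ gives $\Phi\ge c\Phi^p$, so $\Phi\le C$ for these balls. Every other ball has radius at least $r_0$ or avoids $B_{r_0}$. Summing \eqref{eq:green} over dyadic shells now gives the upper bound. Finally,
\begin{equation}\label{eq:meanG}
 \fint_{\partial B_r}G(\cdot,y)\le C\max\{r,|y|\}^{2-n},
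\end{equation}
so $r^a\fint_{\partial B_r}u\le Cr^a+C\sum_{i\ge0}2^{-ia}\Phi(0,2^ir)$.
\end{proof}

\subsection{Metric jets and the quadratic form}

Let $\cV_j$ be the space of symmetric matrices $H(y)$ of homogeneous polynomials of degree $j$ with $\operatorname{tr}H=0$ and $H(y)y=0$. Let $\cV=\bigoplus_{j=2}^d\cV_j$. We call a polynomial tensor \emph{trivial} if it has the form $\partial_iX_l+\partial_lX_i+\phi\,\delta_{il}$ with $X,\phi$ polynomial. In degree $j$, the space $\cV_j$ is a complement of the trivial tensors; see Appendix \ref{app}. By the linearized Weyl--Schouten theorem, the linearized Weyl tensor $\dot W(H)$ vanishes exactly when $H$ is trivial. In particular, $\dot W$ is injective on $\cV$.

Let $W(x)$ denote the components of the $(1,3)$ Weyl tensor of $g$, and set
\[
 \sigma(x,\lambda)=\sum_{j=2}^d\lambda^j|\partial^{j-2}W(x)|+\lambda^{d+1},\qquad
 F_{x,\lambda}(y)=\frac{\lambda^2W(x+\lambda y)}{\sigma(x,\lambda)} .
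\]
For a polynomial $P$ of degree at most $d-2$, put $|P|=\sum_{j=2}^d|\partial^{j-2}P(0)|$. Decreasing $r_0$, we have $\sigma(x,\lambda)\le C\lambda^2\le1$ for $\lambda\le r_0$. Taylor's formula gives
\begin{equation}\label{eq:sigma}
 \sigma(x',\lambda')\le C_R\,\sigma(x,\lambda)\quad\text{if }|x'-x|\le R\lambda,\ \lambda'\le R\lambda .
\end{equation}

A bubble $U$ defines the round metric $4U^{4/(n-2)}\delta$ on $S^n=\R^n\cup\{\infty\}$. If $H$ is a symmetric polynomial matrix of degree at most $d$, then $4U^{4/(n-2)}H$ belongs to $H^1(S^n)$. Let $\tilde k$ be its transverse traceless part, and define
\[
 \cQ_U(H,H)=2^{2-n}\int_{S^n}\bigl(|\nabla\tilde k|^2+2|\tilde k|^2\bigr).
\]
This is a constant multiple of the form in \cite[Section 6]{I}. It depends continuously on $U$, vanishes on trivial tensors, and is positive when $\dot W(H)\ne0$.

\begin{lemma}\label{lem:corrector}
Let $U$ be a bubble and $V=n(n+2)U^{p-1}$. For each trace free symmetric polynomial matrix $H$ of degree $j$, $2\le j\le a$, there is a solution $\psi=\psi_U[H]$ of
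\[
 (\Delta+V)\psi=\partial_i(H_{il}\partial_lU)+c(n)(\partial_i\partial_lH_{il})U,\qquad
 |\partial^q\psi|\le C\langle y\rangle^{j+2-n-q}\quad(q\le2),
\]
which is linear in $H$ and continuous in $U$. Suppose that $j\le d$. Let $E_U[H]$ be the coefficient of $t^2$ in $-L_{\exp(tH)}(U+t\psi)-n(n-2)(U+t\psi)^p$. Then, for $e\in\R^n$ and $Z_e=aU+(y-e)\cdot\nabla U$,
\begin{equation}\label{eq:ZE}
 \int_{\R^n}Z_eE_U[H]=\frac{c(n)}4\cQ_U\bigl(H,(y-e)\cdot\nabla H\bigr),\qquad
 \int_{\R^n}VZ_e=-a\,n(n-2)\int_{\R^n}U^p .
\end{equation}
\end{lemma}

\begin{proof}
The right side of the equation is $O(\langle y\rangle^{j-n})$ and is orthogonal to the Jacobi fields \cite[Section 6.3]{I}. Since $0<j<n-2$, the Newtonian potential maps $\langle y\rangle^{j-n}L^\infty$ to $\langle y\rangle^{j+2-n}L^\infty$, and $V$ gives a compact perturbation. The Fredholm alternative yields a unique $\psi$ with $\int VZ\psi=0$ for all Jacobi fields $Z$. The derivative bounds follow from scaled interior estimates.

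Let $\mathcal E(U,H)$ be the integral over $\R^n$ of the coefficient of $t^2$ in
\[
 \tfrac12\bigl(|\nabla\varphi|_{\bar g}^2+c(n)\operatorname{Scal}_{\bar g}\varphi^2\bigr)-\tfrac12(n-2)^2\varphi^{p+1},
 \qquad \bar g=\exp(tH),\quad\varphi=U+t\psi .
\]
The second variation formula gives $\mathcal E(U,H)=-\frac18c(n)\cQ_U(H,H)$; see \cite[Proposition 6.6 and the proof of Proposition 6.9]{I}. Put $U^s(y)=s^aU(e+s(y-e))$. The Euler--Lagrange expression at $(\bar g,\varphi)$ is $t^2E_U[H]+O(t^3)$. Hence $\partial_s\mathcal E(U^s,H)|_{s=1}=\int Z_eE_U[H]$; there is no boundary term because $2d<n-2$. By scaling, $\mathcal E(U^s,H)=\mathcal E(U,H(e+(\cdot-e)/s))$. This proves the first identity. The second is the derivative of $\int(U^s)^p=s^{-a}\int U^p$.
\end{proof}

For $n\ge30$ the form in \eqref{eq:ZE} takes negative values on $\cV$, which is what permits the examples of \cite{II}; compare \cite{Bre,BM}. The next result, proved in Appendix \ref{app}, shows that such jets have few symmetries.

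\begin{proposition}\label{prop:algebra}
Let $U$ be a bubble with center $z$. Let $H\in\cV\setminus\{0\}$ have degree $D$ and satisfy $\cQ_U(H,(y-z)\cdot\nabla H)\le0$. Then $D\ge4$. If $n\le37$, then
\[
 \dim\{e\in\R^n:\partial_e\dot W(H)=0\}\le4D-1 .
\]
\end{proposition}

\section{The critical upper bound in the mean}\label{sec:upper}

Throughout Sections \ref{sec:upper}--\ref{sec:fowler} we assume the hypotheses of Theorem \ref{thm:main} or of Theorem \ref{thm:all}. They are used only in Lemma \ref{lem:count}.

\subsection{Thick balls}

Let $\eps_0>0$ be a constant, fixed in the next lemma. We call $B_\lambda(x)$ \emph{thick} if $\Phi(x,\lambda)\ge\eps_0$. Let $\cN(S,\lambda)$ be the largest number of thick balls of radius $\lambda$ whose centers lie in $S$ and are $\lambda$-separated. With $C_1$ from \eqref{eq:twosided}, put
\[
 X(S,\lambda)=\int_{S\cap\{u>4C_1\lambda^{-a}\}}u^p .
\]

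\begin{lemma}\label{lem:excess}
If $\eps_0$ is small, then for all Borel sets $S\subset B_{r_0}$ and all $\lambda\le r_0$,
\begin{equation}\label{eq:excess}
 X(S,\lambda)\le C\sum_{j\ge0}2^{j\eta}\lambda_j^a\,\cN(S^\lambda,\lambda_j),\qquad\lambda_j=2^{-j}\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $t=4C_1\lambda^{-a}$. Let $A$ be the set of $x\in S$ such that $t<u(x)\le2^at$ and $B_\lambda(x)$ is not thick. For $x\in A$ and any $y$, splitting the integral at $|y-z|=\eps_0^{1/n}\lambda$ gives
\begin{equation}\label{eq:small}
 \int_{B_\lambda(x)\cap\{u\le2^at\}}|y-z|^{2-n}u(z)^p\,dz\le C\eps_0^{2/n}t .
\end{equation}
For small $\eps_0$, \eqref{eq:twosided} and \eqref{eq:small} imply
\[
 t\le2C_1\int_{B_{\lambda/2}(x)\cap\{u>2^at\}}|x-y|^{2-n}u(y)^p\,dy,\qquad x\in A .
\]
Multiply by $u(x)^p/t$, integrate over $A$, and interchange the integrals. The set $A\cap B_{\lambda/2}(y)$ lies in $B_\lambda(x)$ for each of its points $x$. Thus \eqref{eq:small} applies again and gives $\int_Au^p\le C\eps_0^{2/n}X(S^{\lambda/2},\lambda/2)$. The centers in $S$ of thick balls are covered by $\cN(S,\lambda)$ balls of radius $\lambda$, each of mass at most $C\lambda^a$. We fix $\eps_0$ with $1+C\eps_0^{2/n}\le2^\eta$ and obtain
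\[
 X(S,\lambda)\le2^\eta X(S^{\lambda/2},\lambda/2)+C\lambda^a\cN(S,\lambda).
\]
After $J$ iterations, the remainder is $2^{J\eta}X(S_J,\lambda_J)$, where $S_J=S^{\lambda-\lambda_J}$. If $S$ avoids $B_{2\lambda}$, then $u$ is bounded on $S^\lambda$, the remainder vanishes for large $J$, and \eqref{eq:excess} follows. In general, apply this case to $(S_J\setminus B_{2\lambda_J},\lambda_J)$ and use $\int_{B_{2\lambda_J}}u^p\le C\lambda_J^a$. The remainder is then bounded by $C2^{J\eta}\lambda_J^a$ plus the tail of the series in \eqref{eq:excess}. Let $J\to\infty$.
\end{proof}

\subsection{The balance at one bubble}

\begin{proposition}\label{prop:balance}
For every $b>0$ there is $A_b\ge1$ with the following property. Let $x_k\to0$, $\lambda_k\to0$, and $\Phi(x_k,\lambda_k)\ge b$. Put $v_k(y)=\lambda_k^au(x_k+\lambda_ky)$ and $\sigma_k=\sigma(x_k,\lambda_k)$. Suppose that $X_k\to0$ and that for every $R$ there is $T$ with
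\begin{equation}\label{eq:hyp}
 \int_{B_R\cap\{v_k>T\}}v_k^p=O(X_k).
\end{equation}
Then, along a subsequence, $v_k\to U\in\cU_b$ in $L^p_{\rm loc}(\R^n)$, and there are numbers $\nu_k\ge\lambda_k^a$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi(x_k,R\lambda_k)\le A_b(R^{-a}+\nu_kR^a)$ for all $R\ge1$.
\item If $X_k=o(\nu_k+\sigma_k^2)$, then along a further subsequence $\nu_k\le A_b\sigma_k^2$ and $F_{x_k,\lambda_k}\to\dot W(H)$ in $C^d_{\rm loc}$. Here $H\in\cV$, $|\dot W(H)|=1$, and $\cQ_U(H,(y-e)\cdot\nabla H)\le0$ for every $e\in\R^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. The limit and the jets.}
By Lemma \ref{lem:mass}, $v_k^p$ is bounded in $L^1_{\rm loc}$, so the equation makes $v_k$ precompact in $L^1_{\rm loc}$. By \eqref{eq:hyp}, a subsequence converges in $L^p_{\rm loc}$ to a locally bounded solution $U$ of the flat equation with $\int_{B_1}U^p\ge b$. It is a bubble by \cite{CGS}. Since $\cU_b$ is compact, the constants below depend only on $b,g,u$ for large $k$, except in the estimates on a fixed ball $B_R$.

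We pass to conformal normal coordinates at $x_k$ as in \cite[Section 2]{I}, rescale by $\lambda_k$, and keep the name $v_k$. The rescaled coordinate changes tend to the identity and the conformal factors tend to $1$. Hence \eqref{eq:hyp} and the limit are unchanged. The metric becomes $g_k=\exp h_k$ with $\operatorname{tr}h_k=0$. The Taylor terms of $h_k$ are $\lambda_k^jH_k^{(j)}$, with $H_k^{(j)}\in\cV_j$ bounded.

The Taylor term of degree $j-2$ of the Weyl tensor of $g_k$ is $\lambda_k^j\dot W(H_k^{(j)})$ plus products of terms of lower degree. The Weyl tensor is conformally invariant and $\dot W$ is injective on $\cV_j$. By induction, $\lambda_k^jH_k^{(j)}=O(\sigma_k)$ for $j\le d$. We may therefore assume that
\[
 \sigma_k^{-1}\sum_{j=2}^d\lambda_k^jH_k^{(j)}\to H\in\cV .
\]
If $\lambda_k^{d+1}=o(\sigma_k)$, then $F_{x_k,\lambda_k}\to\dot W(H)$ in $C^d_{\rm loc}$ and $|\dot W(H)|=1$.

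\emph{Step 2. The corrected profile.}
Let $J=\lfloor a\rfloor$ and
\[
 \varphi_k=U_k+\sum_{j=2}^J\lambda_k^j\psi_{U_k}[H_k^{(j)}],\qquad w_k=v_k-\varphi_k .
\]
We choose the bubbles $U_k\to U$ so that $\int_{B_1}w_kZ=0$ for all Jacobi fields $Z$ of $U$. This is possible by a degree argument, because the integrals $\int_{B_1}U'Z$ are local coordinates for the bubbles $U'$ near $U$.

We work on $\Omega_k=B_{\delta/\lambda_k}$, with $\delta$ small and fixed. There $U/2\le\varphi_k\le2U$. The Dirichlet Green function $G_k$ of $-L_{g_k}$ satisfies $0<G_k\le C|y-z|^{2-n}$, with the reverse inequality on $\frac12\Omega_k$. It converges to the Euclidean Green function $G_0$.

Put $E_k=-L_{g_k}\varphi_k-n(n-2)\varphi_k^p$. The corrections cancel the linear terms of degree at most $J$. Since $2d+2\ge J+1$, the remaining terms satisfy
\[
 |E_k|\le C\sigma_k^2\langle y\rangle^{2d-n}+C\lambda_k^{J+1}\langle y\rangle^{J+1-n}.
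\]
Both weights are integrable against $U$, and $\lambda_k^{J+1}=o(\lambda_k^a)$. On compact sets, $E_k=\sigma_k^2(E_U[H]+o(1))+O(\sigma_k\lambda_k^{d+1}+\lambda_k^{J+1})$. Hence
\begin{equation}\label{eq:E}
 E_k=\sigma_k^2E_U[H]+o(\sigma_k^2+\lambda_k^a)\quad\text{in }L^1(U\,dy).
\end{equation}

\emph{Step 3. The error equation.}
Set $V_k=n(n+2)\varphi_k^{p-1}$ and
\[
 N_k=n(n-2)\bigl(v_k^p-\varphi_k^p-p\varphi_k^{p-1}w_k\bigr)\ge0,\qquad
 \nu_k=\lambda_k^a+\int_{\Omega_k}N_kU .
\]
We have $v_k^p\le C(\varphi_k^p+N_k)$, and therefore $\int_{B_R}v_k^p\le C(1+R^{2a}\nu_k)$ for $1\le R\le\delta/\lambda_k$. This proves (a) for $R\le c\delta/\lambda_k$. For larger $R$, (a) follows from $\Phi\le C$ and $\nu_k\ge\lambda_k^a$.

On $\Omega_k\setminus\frac12\Omega_k$, both $v_k$ and $w_k$ are comparable to $\lambda_k^a$. Green's formula gives
\begin{equation}\label{eq:error}
 w_k=G_k[V_kw_k-E_k]+z_k,\qquad z_k=G_k[N_k]+\zeta_k,
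\end{equation}
where $L_{g_k}\zeta_k=0$ and $c\lambda_k^a\le\zeta_k\le C\lambda_k^a$. We extend all functions by zero and use the space $\cX=L^1(\R^n,U^p\,dy)$. We have $G_k[U^p]\le CU$, with the reverse inequality on $\frac12\Omega_k$. Also $\int_{\Omega_k\setminus\frac12\Omega_k}N_kU\le C\lambda_k^a$. Thus
\begin{equation}\label{eq:nu}
 c\nu_k\le\|z_k\|_\cX\le C\nu_k .
\end{equation}

\emph{Step 4. The limit equation.}
Assume the hypothesis of (b). Let $m_k=\|w_k\|_\cX+\nu_k+\sigma_k^2$. If $f_k$ is bounded in $L^1(U\,dy)$, then $G_k[f_k]$ is precompact in $\cX$. This follows from local elliptic compactness and
\[
 \int_{|y|>R}U(y)^p|y-z|^{2-n}\,dy\le CR^{-2}U(z).
\]
By \eqref{eq:error}, we may assume that $w_k/m_k\to w_\infty$ and $z_k/m_k\to z_\infty\ge0$ in $\cX$, and that $\sigma_k^2/m_k\to\tau$.

On a fixed ball $B_R$, for large $T$,
\[
 N_k\le C|w_k|\min\{1,|w_k|\}+Cv_k^p\mathbf 1_{\{v_k>T\}} .
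\]
Here $w_k\to0$ in measure and $w_k/m_k$ converges in $L^1(B_R)$. Together with \eqref{eq:hyp}, this gives $\int_{B_R}N_k=o(m_k)$. Hence $z_\infty$ is harmonic on $\R^n$, and so it is a nonnegative constant. By \eqref{eq:E} and \eqref{eq:error},
\[
 w_\infty=G_0\bigl[Vw_\infty-\tau E_U[H]\bigr]+z_\infty .
\]
Multiply by $VZ_e$ and use $G_0[VZ_e]=Z_e$. By \eqref{eq:ZE},
\begin{equation}\label{eq:balance}
 \frac{c(n)}4\,\tau\,\cQ_U\bigl(H,(y-e)\cdot\nabla H\bigr)+a\,n(n-2)\,z_\infty\int_{\R^n}U^p=0 .
\end{equation}

Suppose that $\tau=0$. Then $z_\infty=0$, and $w_\infty/U$ is an $L^1$ solution of $(\Delta_{S^n}+n)\phi=0$ on $S^n$. Thus $w_\infty$ is a Jacobi field, and it vanishes by the choice of $U_k$. By \eqref{eq:nu}, this gives $m_k=o(m_k)$, which is impossible.

Hence $\tau>0$, and \eqref{eq:balance} gives the sign of $\cQ_U$. With $e=0$ it also gives $z_\infty\le C\tau$, so $\nu_k\le A_b\sigma_k^2$ by \eqref{eq:nu}. In particular $\lambda_k^a\le A_b\sigma_k^2$, whence $\lambda_k^{d+1}=o(\sigma_k)$. Step 1 completes the proof.
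\end{proof}

\subsection{Counting balanced balls}

Let $\mathcal K$ be the set of polynomials $P=\dot W(H)$ such that $|P|=1$ and $H$ satisfies the hypothesis of Proposition \ref{prop:algebra} for some $U\in\cU_{\eps_0}$. This set is compact. For $P\in\mathcal K$, put
\[
 D(P)=\deg P+2,\qquad m(P)=\dim\{e:\partial_eP=0\}.
\]
Since $P$ is not of the form $\partial_eP$, there is a linear map $\ell_P$ from polynomials of degree at most $d-2$ to $\R^{n-m(P)}$ such that $\ell_P(P)=0$ and $e\mapsto\ell_P(\partial_eP)$ is onto. Write $T_yF$ for the Taylor polynomial of order $d-2$ of $F(y+\cdot)$ at $0$. By the implicit function theorem, there is $\delta_P>0$ such that $\|F-P\|_{C^d(\overline B_1)}<2\delta_P$ implies
\begin{equation}\label{eq:near}
 |\partial^{D(P)-2}F(0)|\ge\delta_P,\qquad y\mapsto\ell_P(T_yF)\text{ has a regular zero in }B_1 .
\end{equation}
Choose a finite set $\mathcal K_0\subset\mathcal K$ such that the balls of radius $\delta_P$ about the points $P\in\mathcal K_0$ cover $\mathcal K$.

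We call a thick ball $B_\lambda(x)$ with $2\lambda\le|x|$ \emph{balanced} if $\|F_{x,\lambda}-P\|_{C^d(\overline B_1)}<\delta_P$ for some $P\in\mathcal K_0$, and
\begin{equation}\label{eq:balanced}
 \Phi(x,R\lambda)\le A_{\eps_0}^2\bigl(R^{-a}+\sigma(x,\lambda)^2R^a\bigr)\quad\text{for all }R\ge1 .
\end{equation}

\begin{lemma}\label{lem:count}
For every $b>0$ there are $c_b\in(0,1)$ and $C_b$ with the following property. Let $B_s(x_0)\subset B_{r_0}$ and $\Phi(x_0,s)\ge b$. Let $\lambda=\eps s$ with $\eps\le c_b$. If $x_1,\dots,x_N\in B_{2s}(x_0)$ are $\lambda$-separated centers of balanced balls of radius $\lambda$, then
\[
 \eps^aN\le C_b\,\eps^{1/8}\sigma(x_0,s)^{2+3\eta}.
\]
\end{lemma}

\begin{proof}
We may assume that $N\ge1$ and that all the balls belong to the same $P\in\mathcal K_0$. Write $D=D(P)\ge4$, $\sigma=\sigma(x_0,s)$, $\sigma_i=\sigma(x_i,\lambda)$, and $f=\eps^{2D}\sigma^2\le1$. By \eqref{eq:balanced} with $R=3/\eps$, we have $b\le C(\eps^a+\sigma_i^2\eps^{-a})$. For small $c_b$, this and \eqref{eq:near}, \eqref{eq:sigma} give
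\begin{equation}\label{eq:chain}
 \eps^a\le C\sigma_i^2\le C\lambda^{2D}|\partial^{D-2}W(x_i)|^2\le Cf .
\end{equation}
In particular $\eps^a\le C\sigma^2$, that is, $\eps^{1/8}\le C\sigma^{3\eta}$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 \eps^aN\le C\eps^{1/4}\sigma^2 .
\end{equation}

\emph{Case 1. The hypotheses of Theorem \ref{thm:all}.}
By H\"older's inequality, $\int u^{p+1}\ge c$ on each thick ball. The balls have bounded overlap and avoid $B_\rho$, where $\rho=\frac12\min_i|x_i|\ge\lambda$. Hence $N\le C\Vol(c\rho)$. In case (a), \eqref{eq:chain} gives $\eps^a\le C\lambda^8$, so $N\le C\lambda^{-62/a}\le C\eps^{-31/4}$. In case (b), it gives $\eps^a\le C_M\rho^M$ for every $M$, so $N\le C\eps^{-1}$. Since $\eps^a\le C\eps^8\sigma^2$, \eqref{eq:goal} follows.

\emph{Case 2. $n\le37$.}
Put $m=4D-1$. Then $m(P)\le m$ by Proposition \ref{prop:algebra}, and $m<2a$ because $D\le d$. Set $\varrho=\eps f^{-1/(2a)}$. By \eqref{eq:chain}, $\eps\le\varrho\le C\eps^{1/2}\le1$.

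We first cover the centers by balls of radius $2\varrho s$. Cover $B_{2s}(x_0)$ by cubes of diameter $\min\{s,\lambda^{1/(4n)}\}$. Since $s\le1$, at most $C\eps^{-1/4}$ cubes are needed. Let $W_Q$ be the Taylor polynomial of $W$ of order $M$ at the center of such a cube $Q$. For $x_i\in Q$, replacing $W$ by $W_Q$ in the numerator of $F_{x_i,\lambda}$ changes this function in $C^d(\overline B_1)$ by at most $C\lambda^{-d-1}\lambda^{(M-d)/(4n)}$. This is less than $\delta_P$ if $M=M(n)$ is large and $c_b$ is small. By \eqref{eq:near}, each $x_i\in Q$ is then within distance $\lambda$ of a regular zero of the polynomial map
\[
 x\longmapsto\ell_P\bigl(T_0[W_Q(x+\lambda\,\cdot)]\bigr)\in\R^{n-m(P)} .
\]
The regular zeros form a semialgebraic set of dimension at most $m$. The part of such a set in a ball of radius $3s$ is covered by $C\varrho^{-m}$ balls of radius $\varrho s$, where $C$ depends only on $n$ and on the number and degrees of the defining polynomials \cite[Chapter 5]{YC}. Hence all the centers are covered by $C\eps^{-1/4}\varrho^{-m}$ balls of radius $2\varrho s$.

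Each of these balls contains a bounded number of centers. Indeed, \eqref{eq:balanced} and \eqref{eq:chain} give
\[
 \int_{B_{5\varrho s}(x_i)\cap B_{4r_0}}u^p\le C\lambda^a\bigl(1+f(\varrho/\eps)^{2a}\bigr)\le C\lambda^a,
\]
while every thick ball has mass at least $\eps_0\lambda^a$. Using $\eps^a\le Cf$ once more, we conclude that
\[
 \eps^aN\le C\eps^{-\frac14-\frac m2}(\eps^a)^{1-\frac m{2a}}f^{\frac m{2a}}
 \le C\eps^{-\frac14-\frac m2}f=C\eps^{1/4}\sigma^2 .\qedhere
\]
\end{proof}

Let $B_s(x_0)$ be as in Lemma \ref{lem:count}, $S\subset B_s(x_0)$, and $\lambda\le c_bs$. Since $\eta<1/8$, the balanced balls contribute at most
\begin{equation}\label{eq:contribution}
 C_b\,s^a(\lambda/s)^{1/8}\sigma(x_0,s)^{2+3\eta}
\end{equation}
to the right side of \eqref{eq:excess}. We can now carry out the induction on scales.

\begin{proposition}\label{prop:induction}
There are $\theta\in(0,\frac12)$ and $r_1\in(0,r_0)$ such that every thick ball $B_\lambda(x)$ with $|x|\le r_1$ and $\lambda\le\theta|x|$ is balanced.
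\end{proposition}

\begin{proof}
Otherwise, for every large $k$ there is a thick ball $B_{\lambda_k}(x_k)$ that is not balanced, with $|x_k|\le1/k$ and $\lambda_k\le|x_k|/k^2$. If another unbalanced thick ball has center in $B_{k\lambda_k}(x_k)$ and radius at most $\lambda_k/2$, replace the first ball by it, and repeat. The center moves in total by at most $2|x_k|/k$. Since $u$ is bounded in this region, the process stops. We may thus assume that $x_k\to0$, that $\lambda_k/|x_k|\to0$, and that all thick balls with center in $B_{k\lambda_k}(x_k)$ and radius at most $\lambda_k/2$ are balanced.

Fix $R\ge1$. Apply \eqref{eq:excess} and \eqref{eq:contribution} with $S=B_s(x_k)$, $s=R\lambda_k$, $b=\eps_0R^{-a}$, and $\lambda=\frac12c_b\lambda_k$. By \eqref{eq:sigma}, we obtain \eqref{eq:hyp} with $X_k=\sigma_k^{2+3\eta}=o(\sigma_k^2)$. Parts (a) and (b) of Proposition \ref{prop:balance}, with $b=\eps_0$, now give \eqref{eq:balanced} along a subsequence. They also show that $F_{x_k,\lambda_k}$ converges to an element of $\mathcal K$. Hence $B_{\lambda_k}(x_k)$ is balanced for some $k$, a contradiction.
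\end{proof}

\section{Peak radii and the Pohozaev limit}\label{sec:peaks}

Put $\Lambda=1+1/\theta$. By Proposition \ref{prop:induction}, a thick ball $B_\lambda(x)$ with $|x|\le r_1$ that is not balanced satisfies
\begin{equation}\label{eq:central}
 |x|<\lambda/\theta,\qquad\Phi(0,\Lambda\lambda)\ge\eps_0\Lambda^{-a}.
\end{equation}
In this section we assume that $\limsup_{r\to0}\Phi(0,r)>0$. Fix $b_0>0$ smaller than this limit and than $\eps_0\Lambda^{-a}$. Call $r$ a \emph{peak radius} if $\Phi(0,r)\ge b_0$. Let $\rho_1\le r_1/2$ be a peak radius, and let $\rho_{j+1}$ be the largest peak radius not exceeding $\rho_j/2$. Set
\[
 q_j=\rho_{j+1}/\rho_j,\qquad\mu_j=q_j^{a-\eta}.
\]

\begin{lemma}\label{lem:peaks}
There is $C$ such that, for all $j$ and all $R\ge1$,
\begin{equation}\label{eq:peaks}
 \rho_j^a+\sigma(0,\rho_j)^2\le C\mu_j,\qquad\Phi(0,R\rho_j)\le C(R^{-a}+\mu_jR^a).
\end{equation}
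In particular, $\rho_{j+1}\ge c\rho_j^3$. If $q_j\to0$ along a subsequence, then $\rho_j^au(\rho_j\,\cdot)$ converges to a bubble in $L^p_{\rm loc}(\R^n)$ along a further subsequence.
\end{lemma}

\begin{proof}
The inequalities are obvious when $q_j$ is bounded below. Consider a subsequence with $q_j\to0$, and write $\sigma_j=\sigma(0,\rho_j)$. Fix $R$, and apply \eqref{eq:excess} with $S=B_{R\rho_j}$ and $\lambda=c\rho_j$, where $c=c(R)\le1/(2\Lambda)$ is small. By \eqref{eq:contribution}, the balanced balls contribute $O(\rho_j^a\sigma_j^{2+3\eta})$. By \eqref{eq:central}, the other thick balls have radius at most $\rho_{j+1}$, and for each radius there are at most $C$ separated ones. They contribute $O(\rho_j^a\mu_j)$.

Hence Proposition \ref{prop:balance} applies at $(0,\rho_j)$ with $X_j=\sigma_j^{2+3\eta}+\mu_j$. This proves the last assertion.

If \eqref{eq:peaks} failed for every $C$, we could choose the subsequence so that the best constant tends to infinity. By part (a), $\mu_j=o(\nu_j+\sigma_j^2)$, so part (b) applies. The nonzero limit $\dot W(H)$ of $F_{0,\rho_j}$ is a multiple of the first nonzero Taylor term of $W$ at the origin. Hence $H$ is homogeneous of some degree $D$, and
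\[
 \cQ_U(H,y\cdot\nabla H)=D\,\cQ_U(H,H)>0 .
\]
This contradicts (b) with $e=0$.
\end{proof}

The next lemma separates a regular part of $u$ from the bubbles.

\begin{lemma}\label{lem:regular}
Suppose that, for some $T>0$ and $0<\alpha\le4$,
\begin{equation}\label{eq:meanupper}
 \int_{B_r\cap\{u>T|x|^{-a}\}}u^p=O(r^{a+\alpha}).
\end{equation}
Then there is a $C^2$ function $\hat u$ on $B_{r_0}\setminus\{0\}$ with $0<\hat u\le u$ and
\begin{equation}\label{eq:regular}
 r^a\fint_{\partial B_r}(u-\hat u)+r^{-a}\int_{B_r}(u^p-\hat u^p)=O(r^\alpha).
\end{equation}
The function $v(t,\vartheta)=e^{-at}\hat u(e^{-t}\vartheta)$, $\vartheta\in S^{n-1}$, is bounded in $C^2$ and satisfies
\begin{equation}\label{eq:cylinder}
 v_{tt}+\Delta_\vartheta v-a^2v+n(n-2)v^p=O(e^{-\min\{\alpha,2\}t}).
\end{equation}
\end{lemma}

\begin{proof}
Define $u_0=\min\{u,T|x|^{-a}\}$ and $u_{i+1}=n(n-2)G[u_i^p]+u_*$. By induction, $u_i\le u$ and $u_i\le C_i|x|^{-a}$. Suppose that $\int_{B_r}(u^p-u_i^p)=O(r^{a+\alpha})$, as is the case for $i=0$. Since $\alpha<a$, \eqref{eq:green} and \eqref{eq:meanG} give $\fint_{\partial B_r}(u-u_{i+1})=O(r^{\alpha-a})$. Where $u\le T|x|^{-a}$, we have $u^p-u_{i+1}^p\le C|x|^{-2}(u-u_{i+1})$. With \eqref{eq:meanupper}, this continues the induction. Thus every $u_i$ with $i\ge1$ satisfies \eqref{eq:regular}.

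In particular, the $L^1$ mean of $u_2-u_1$ on $B_r\setminus B_{r/2}$ is $O(r^{\alpha-a})$. We have
\[
 |u_{i+1}-u_i|\le C_i\,G\bigl[|x|^{-2}|u_i-u_{i-1}|\bigr].
\]
By Young's inequality on neighboring annuli, and summation over the others, each step preserves this bound while lowering the reciprocal of the exponent of the mean by $1/n$. Hence $|u_{n+2}-u_{n+1}|\le C|x|^{\alpha-a}$.

Take $\hat u=u_{n+2}$. Then $-L_g\hat u=n(n-2)\hat u^p+O(|x|^{\alpha-a-2})$. Scaled interior estimates for $u_{n+1}$ and then for $\hat u$ give $|\partial^l\hat u|\le C|x|^{-a-l}$ for $l\le2$. In normal coordinates this implies $(\Delta-L_g)\hat u=O(|x|^{-a})$, and \eqref{eq:cylinder} follows.
\end{proof}

\begin{proposition}\label{prop:nonecks}
We have $\inf_jq_j>0$. Consequently, $\liminf_{r\to0}\Phi(0,r)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1. The regular part.}
Let $\rho_{j+1}\le r\le\rho_j$, $S=B_r\setminus B_{r/2}$, and $\lambda=cr$, where $c\le\min\{c_{b_0},\theta/4\}$. By Proposition \ref{prop:induction}, all balls counted in \eqref{eq:excess} are balanced. By \eqref{eq:contribution} with $s=\rho_j$, and by Lemma \ref{lem:peaks},
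\[
 X(S,\lambda)\le Cr^aq_j^{\frac18-a}\sigma(0,\rho_j)^{2+3\eta}\le Cr^a\rho_j^{6\eta}\le Cr^{a+2\eta}.
\]
So Lemma \ref{lem:regular} applies with $\alpha=2\eta$. Let $\bar v(t)$ be the spherical mean of $v$, and set
\[
 \mathcal P(t)=\fint_{S^{n-1}}\Bigl(v_t^2-|\nabla_\vartheta v|^2-a^2v^2+(n-2)^2v^{p+1}\Bigr).
\]
By \eqref{eq:cylinder}, $\mathcal P'(t)=O(e^{-2\eta t})$. Hence $\mathcal P(t)=\mathcal P_\infty+O(e^{-2\eta t})$.

\emph{Step 2. Degenerating necks are long.}
Suppose that $q_j\to0$ along a subsequence. Let $m_j=\bar v(t_j)$ be the minimum of $\bar v$ on $[-\log\rho_j,-\log\rho_{j+1}]$. The convergence to a bubble in Lemma \ref{lem:peaks} shows that $m_j\to0$. At the endpoints $\bar v\ge c$, by \eqref{eq:twosided} and \eqref{eq:regular}. Hence $\bar v'(t_j)=0$ for large $j$. By the Harnack inequality and interior estimates,
\[
 v(t_j+\cdot,\cdot)=O(m_j+e^{-2\eta t_j})\quad\text{in }C^{1,1/2}_{\rm loc}.
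\]
Thus $\mathcal P_\infty=0$.

We claim that $m_j\le Ce^{-\eta t_j}$. If not, a subsequence of $v(t_j+\cdot,\cdot)/m_j$ converges in $C^1_{\rm loc}$ to a nonnegative solution of $v_{tt}+\Delta_\vartheta v=a^2v$. By B\^ocher's theorem and the conditions at $t_j$, this limit is $\cosh at$. Then $\mathcal P(t_j)/m_j^2\to-a^2$, which contradicts $\mathcal P(t_j)=O(e^{-2\eta t_j})$.

On the other hand, \eqref{eq:twosided} at the radii $\rho_j$ and $\rho_{j+1}$ gives, between these radii,
\[
 r^a\fint_{\partial B_r}u\ge c\bigl((r/\rho_j)^a+(\rho_{j+1}/r)^a\bigr)\ge cq_j^{a/2}.
\]
By \eqref{eq:regular} and the claim, $q_j^a\le C\rho_j^{2\eta}$ along the subsequence. Therefore
\begin{equation}\label{eq:kappa}
 \kappa:=\limsup_{j\to\infty}\frac{\log\rho_{j+1}}{\log\rho_j}\in\Bigl[1+\frac{2\eta}a,\,3\Bigr].
\end{equation}

\emph{Step 3. Comparison with the preceding neck.}
Take a subsequence with $q_j=\rho_j^{\kappa-1+o(1)}$, and let
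\[
 0<\tau<\min\{1,(1-\eta/a)(\kappa-1)\}.
\]
By \eqref{eq:peaks}, there is $R_0$ such that $[R_0\rho_j,\rho_j^{1-\tau}]$ contains no peak radius for large $j$. So there are indices $i\to\infty$ with $\rho_{i+1}<R_0\rho_j$ and $\rho_i>\rho_j^{1-\tau}$. Hence $\kappa\ge1/(1-\tau)$, that is, $\tau\le(\kappa-1)/\kappa$. Letting $\tau$ increase, we obtain $(1-\eta/a)\kappa\le1$. This contradicts \eqref{eq:kappa}.

Thus $\inf q_j>0$. Finally, $\Phi(0,r)\ge b_0q_j^a$ for $\rho_{j+1}\le r\le\rho_j$.
\end{proof}

\section{Fowler asymptotics}\label{sec:fowler}

We use two known results on the cylinder.

\emph{Convergence to a Fowler solution.} If a $C^2$ function $v$ lies between two positive constants and satisfies \eqref{eq:cylinder} with $\alpha>0$, then $v=v_F+O(e^{-\gamma t})$ for some Fowler profile $v_F$ and some $\gamma>0$. This is \cite[Theorem 1]{TZ}, supplemented by \cite[Theorem 3]{HLT}; see the proof of \cite[Proposition 9.3]{I}.

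\emph{The linearized equation.} Let $\mathcal L=\partial_t^2+\Delta_\vartheta-a^2+n(n+2)v_F^{p-1}$. Suppose that $\phi$ decays exponentially and $\mathcal L\phi=O(e^{-\gamma t})$. If $0<\gamma<1$, then $\phi=O(e^{-\gamma t})$. If $\gamma>1$, then
\begin{equation}\label{eq:linear}
 \phi=e^{-t}(av_F-v_F')\,\xi\cdot\vartheta+O(e^{-\beta t})
\end{equation}
for some $\xi\in\R^n$ and $\beta>1$. See \cite{KMPS} and \cite[Section 2 and Appendix A]{HLL}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
The two alternatives exclude each other.

\emph{Case 1. $\limsup_{r\to0}\Phi(0,r)>0$.}
By Proposition \ref{prop:nonecks}, $\Phi(0,r)\ge b>0$ for all small $r$. We repeat Step 1 of that proof with $s=r$ and obtain
\[
 X(B_r\setminus B_{r/2},cr)\le Cr^a\sigma(0,r)^2\le Cr^{a+4}.
\]
So Lemma \ref{lem:regular} applies with $\alpha=4$. By \eqref{eq:twosided} and \eqref{eq:regular}, $\bar v\ge c$ for large $t$, and the Harnack inequality gives $v\ge c$. Hence $\phi=v-v_F$ decays exponentially for some $v_F$, and $\mathcal L\phi=O(\phi^2+e^{-2t})$. Finitely many applications of the linear result yield \eqref{eq:linear}. This is \eqref{eq:main} with $w=u-\hat u\ge0$. Since $w^p\le u^p-\hat u^p$, \eqref{eq:w} follows from \eqref{eq:regular}.

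\emph{Case 2. $\Phi(0,r)\to0$.}
Lemma \ref{lem:mass} gives the first assertion of (i). Suppose that $W$ vanishes to infinite order at the origin. By \eqref{eq:central}, we can fix $s$ such that every thick ball with center in $B_{2s}$ and radius at most $s$ is balanced. Apply Lemma \ref{lem:count} to this fixed ball $B_s$. For small $\lambda'$ we obtain $(\lambda')^a\cN(B_{2s},\lambda')\le C(\lambda')^{1/8}$. Moreover, by \eqref{eq:chain}, the thick balls $B_{\lambda'}(x)$ counted here satisfy $\lambda'\le C_M|x|^M$ for every $M$.

Now use \eqref{eq:excess} with $S=B_r$ and $\lambda=r^{1/(n+2)}$. Only radii of order $O(r^M)$ contribute, for every $M$. Since $\lambda^{-ap}=r^{-1/2}$, it follows that $\int_{B_r}u^p\le Cr^{n-1/2}$. Therefore $c_0=n(n-2)G[u^p](0)+u_*(0)$ is finite and positive, and
\[
 \fint_{\partial B_r}|u-c_0|\le Cr+C\int_{B_{4r_0}}|y|^{2-n}\min\{1,r/|y|\}\,u^p\,dy\le Cr .\qedhere
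\]
\end{proof}

\appendix
\section{The Pohozaev quadratic form}\label{app}

We prove Proposition \ref{prop:algebra}. On polynomials we use the Fischer inner product $\langle y^\alpha,y^\beta\rangle=\alpha!\,\delta_{\alpha\beta}$, for which $\partial_i$ is adjoint to multiplication by $y^i$. The norm is denoted by $\|\cdot\|$. In degree $j$, the space $\cV_j$ is the orthogonal complement of the trivial tensors, and $\cV_0=\cV_1=0$. Let $\Pi$ be the orthogonal projection onto $\bigoplus_j\cV_j$, and let $\Delta_*=\Pi\Delta$. Derivatives, translations and dilations preserve the trivial tensors.

Translating, dilating and applying $\Pi$ change neither $D$ nor the dimension in the proposition. We may thus assume that $U=\omega^{-a}$, where $\omega=1+r^2$ and $r=|y|$. Write $\cQ=\cQ_U$ and $\cQ(H)=\cQ(H,H)$. Even and odd tensors are $\cQ$-orthogonal. If $H=H_2+H_3$ with $H_j\in\cV_j$, then $\cQ(H,y\cdot\nabla H)=2\cQ(H_2)+3\cQ(H_3)>0$. This proves that $D\ge4$. From now on $30\le n\le37$, so that $d\le8$.

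\subsection*{An orthogonal expansion}

For a homogeneous polynomial $f$ of degree $e$ and a number $b>1$, put
\[
 \mathsf p_bf=\sum_l(-1)^lc_l(b)\Delta^lf,\qquad c_l(b)=\frac1{4^l\,l!\,(b)_l},\qquad (b)_l=\frac{\Gamma(b+l)}{\Gamma(b)} .
\]
Let $N=a+e+b$. Then $\mathsf p_bf$ is orthogonal in $L^2(\omega^{-N}dy)$ to all polynomials of degree less than $e$, and
\begin{equation}\label{eq:orth}
 \int_{\R^n}|\mathsf p_bf|^2\omega^{-N}=\frac{\pi^{n/2}\Gamma(b-1)}{2^e\,\Gamma(N)}\sum_lc_l(b)\|\Delta^lf\|^2 .
\end{equation}
It suffices to check this for $f=r^{2i}Y$ with $Y$ harmonic of degree $\ell$. With $t=r^2$, we have the Rodrigues formula
\[
 \mathsf p_bf=\frac{(-1)^i}{(b)_i}\,Y\,t^{-\ell-a}\omega^N\partial_t^i\bigl(t^{\ell+a+i}\omega^{i-N}\bigr).
\]
Integration by parts gives the orthogonality, and shows that the left side of \eqref{eq:orth} is
\[
 \frac{\pi^{n/2}\Gamma(b-1)}{2^e(b)_i\Gamma(N-i)}\|f\|^2 .
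\]
Since $\|\Delta f\|^2=4i(\ell+i+a)\|f\|^2$, the Chu--Vandermonde identity shows that the sum in \eqref{eq:orth} equals $(N-i)_i\|f\|^2/(b)_i$.

For $H$ homogeneous of degree $j$, define
\[
 b_j=a+1-j,\qquad\sP H=\mathsf p_{b_j}H,\qquad C_j=\frac{\pi^{n/2}\Gamma(b_j-1)}{2^{j-1}\Gamma(n-2)} .
\]
Set $\Theta_j=1$ for $j\le3$ and $\Theta_j=1.22$ for $j\ge4$. Set $\theta_j=1$ for $j\le7$ and $\theta_8=0.9$.

\begin{lemma}\label{lem:diag}
The spaces $\sP\cV_j$, $2\le j\le d$, are mutually $\cQ$-orthogonal. For $H\in\cV_j$ and $Y_l=c_l(b_j)\|\Delta_*^lH\|^2$,
\begin{equation}\label{eq:diag}
 \theta_j\sum_l(j-2l)Y_l\le C_j^{-1}\cQ(\sP H)\le\sum_l\Theta_{j-2l}(j-2l)Y_l .
\end{equation}
\end{lemma}

\begin{proof}
The space $\cV$ is spanned by tensors $r^{2i}E$, where $E$ is built from a tensor, vector or scalar spherical harmonic of degree $\ell\ge2$ as described below \cite[Lemma A.6]{KMS}. Different types or degrees give inequivalent irreducible $O(n)$-modules. Since $\cQ$, $\|\cdot\|$ and $\Delta_*$ are $O(n)$-invariant, it suffices to treat one chain $E,r^2E,r^4E,\dots$ at a time.

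If $H\in\cV$ and $\partial_i\partial_lH_{il}=0$, then $\psi_U[H]=0$. The second order expansion of the scalar curvature, inserted in $\mathcal E(U,H)$, gives
\begin{equation}\label{eq:local}
 \cQ(H)=\int_{\R^n}\bigl(|\nabla H|^2-2|\diver H|^2\bigr)\omega^{2-n}.
\end{equation}

\emph{Case 1. Tensor harmonics.}
Here $E\in\cV_\ell$ is harmonic and divergence free, and $\Delta_*=\Delta$ on the chain. Apply \eqref{eq:orth} to $\nabla H$ with $N=n-2$, and use $\|\nabla\Delta^lH\|^2=(j-2l)\|\Delta^lH\|^2$. This gives the orthogonality and
\begin{equation}\label{eq:exact}
 C_j^{-1}\cQ(\sP H)=\sum_l(j-2l)Y_l .
\end{equation}

\emph{Case 2. Vector harmonics.}
Let $Y$ be a harmonic, divergence free vector field of degree $\ell$ with $y\cdot Y=0$. Write $y\odot Y=y\otimes Y+Y\otimes y$. Then
\[
 E=r^2(\nabla Y+\nabla Y^{\mathsf T})-(\ell-1)\,y\odot Y .
\]
With $\alpha=(\ell-1)(n+\ell-1)$, direct computation gives $\diver E=-\alpha Y$ and
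\[
 \int_{S^{n-1}}|E|^2=2\alpha\int_{S^{n-1}}|Y|^2,\qquad
 \int_{S^{n-1}}\sum_{i,l}|\nabla_\vartheta E_{il}|^2=\alpha\int_{S^{n-1}}|E|^2 .
\]
So only the radial derivative survives in \eqref{eq:local}. Let $f=r^{2i}Y$ and $j=\ell+2i+1$. Subtracting the trivial tensor generated by $r^2f$ shows that $\Pi(y\odot f)=-r^{2i}E/j$. Consequently,
\[
 j\|\Pi(y\odot f)\|^2=2\alpha\|f\|^2,\qquad\cQ(y\odot f)=2\alpha\int_{\R^n}|f|^2\omega^{2-n},
\]
and the second formula also holds for linear combinations of such $f$. Moreover, $\Delta(y\odot f)-y\odot\Delta f$ is trivial. Thus \eqref{eq:orth} again gives the orthogonality and \eqref{eq:exact}.

\emph{Case 3. Scalar harmonics.}
Let $Y$ be a harmonic polynomial of degree $\ell$. Then $E$ is $r^{\ell+2}$ times the trace free Hessian $(\nabla_\vartheta^2Y)^\circ$ on $S^{n-1}$. Put
\[
 \Lambda_\ell=\ell(\ell+n-2),\qquad\alpha=\frac{n-2}{n-1}\Lambda_\ell(\Lambda_\ell-n+1),\qquad\gamma_j=j^2-\frac{\Lambda_\ell}{n-1}.
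\]
Let $f=r^{2i}Y$ and $j=\ell+2i+2$. Bochner's formula gives $\int_{S^{n-1}}|E|^2=\alpha\int_{S^{n-1}}Y^2$, and the double divergence of $r^{2i}E$ is $\alpha f$. In cylindrical coordinates $s=\log r$, the vector field $e^{js}(\nabla_\vartheta Y-jY\partial_s)$ generates the trivial tensor $2e^{js}(\nabla_\vartheta^2Y-j^2Y\,ds^2)$. Hence
\[
 \Pi(f\,y\otimes y)=r^{2i}E/\gamma_j,\qquad\gamma_j\|\Pi(f\,y\otimes y)\|^2=\alpha\|f\|^2 .
\]
Again, $\Delta(f\,y\otimes y)-(\Delta f)\,y\otimes y$ is trivial.

On $S^n$, the matrix $f\,y\otimes y$ corresponds to the tensor $\phi\,d\zeta^2$, where $\zeta=1-2/\omega$ is the height function and $\phi=\omega^2f/4$. This tensor lies in $H^4(S^n)$ because $j+4<n/2$. Let $\tilde k$ be its transverse traceless part, and let $A=\nabla^*\nabla+2$. The second variation of the Weyl functional at the round sphere \cite{GV} gives
\[
 \frac{n-2}{n-3}\int_{S^n}|\dot W|^2=\int_{S^n}\langle A(A+n-2)\tilde k,\tilde k\rangle .
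\]
For the variation $r^2f\,ds^2$ of the cylinder, $|\dot W|^2=\frac{n-3}{n-2}|(\nabla_\vartheta^2(r^2f))^\circ|^2$. By conformal covariance, the left side therefore equals $\alpha\int_{S^n}\phi^2$. Both formulas hold for every radial multiple $\phi$ of $Y$, and can be polarized.

Since $\nabla^2\zeta=-\zeta g_{S^n}$, every transverse traceless tensor $k'$ satisfies
\[
 (Ak')(\nabla\zeta,\nabla\zeta)=-\Delta_{S^n}\bigl(k'(\nabla\zeta,\nabla\zeta)\bigr);
\]
this relation is familiar from the theory of tensor harmonics \cite{Hig}. It follows that $\chi=(A\tilde k)(\nabla\zeta,\nabla\zeta)$ solves $(-\Delta_{S^n}+n-2)\chi=\alpha\phi$. Thus, on the span of the chain,
\[
 \cQ(f\,y\otimes y)=2^{2-n}\int_{S^n}\phi\chi=2^{2-n}\alpha\int_{S^n}\phi\,(-\Delta_{S^n}+n-2)^{-1}\phi .
\]
For any function $F$,
\[
 (-\Delta_{S^n}+n-2)(\omega F)=\tfrac14\omega^2\,\mathcal TF,\qquad
 \mathcal T=-\omega\Delta+2(n-4)(y\cdot\nabla+1).
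\]
The operator $\mathcal T$ is symmetric in $L^2(\omega^{3-n}dy)$ and does not raise the degree. So $F=\mathsf p_{b_j}f$ is an eigenfunction, with eigenvalue $\tau=2(n-4)(j-1)-4i(\ell+i+a)$. Hence $\cQ(F\,y\otimes y,F'\,y\otimes y)=\alpha\tau^{-1}\int FF'\omega^{3-n}$ for every $F'$ in the chain. By \eqref{eq:orth} with $N=n-3$, we obtain the orthogonality and
\[
 C_j^{-1}\cQ(\sP H)=\frac{2(n-3)}\tau\sum_{l=0}^i\gamma_{j-2l}Y_l .
\]

It remains to compare this with \eqref{eq:exact}. Let $\mathbb E$ be the average over $l$ with weights $\gamma_{j-2l}Y_l=\alpha c_l(b_j)\|\Delta^lf\|^2$, and write $J=j-2l\ge4$. The ratio of consecutive weights gives
\[
 \mathbb E[l(b_j+l-1)]=\mathbb E[(i-l)(\ell+i+a-l)],
\]
that is, $(n-4)\mathbb E[l]=i(\ell+i+a)$. So $\tau=2(n-4)\mathbb E[J-1]$, and
\begin{equation}\label{eq:ratio}
 \frac{\sum_l(j-2l)Y_l}{C_j^{-1}\cQ(\sP H)}=\frac{n-4}{n-3}\,\mathbb E[J-1]\;\mathbb E\Bigl[\frac J{\gamma_J}\Bigr].
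\end{equation}
We have $\gamma_J\le J^2-2\le\frac76J(J-1)$. By Jensen's inequality, \eqref{eq:ratio} is at least $\frac{26}{27}\cdot\frac67>1/1.22$. This proves the upper bound in \eqref{eq:diag}.

If $i=0$, then $\gamma_j\ge j(j-1)$, so \eqref{eq:ratio} is at most $1$. The remaining cases are
\[
 (j,\ell)=(6,2),\ (7,3),\ (8,4),\ (8,2).
\]
In these cases $J(J-1)/\gamma_J$ is at most $0.91$, $0.95$, $0.95$, $0.91$, respectively. By the Kantorovich inequality, $\mathbb E[J-1]\,\mathbb E[(J-1)^{-1}]$ is at most $\frac{16}{15}$, $\frac{25}{24}$, $\frac{36}{35}$, $\frac{25}{21}$, respectively. In each case the product is less than $1/\theta_j$.
\end{proof}

\subsection*{Translation invariant jets}

Write $y=(y',y'')\in\R^k\times\R^m$ with $k\ge2$, and let $\Delta'$ be the Laplacian in $y'$. Call $H\in\cV_j$ \emph{invariant} if $\dot W(H)$ does not depend on $y''$. Equivalently, $\Pi\partial_eH=0$ for all $e\in\{0\}\times\R^m$.

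\begin{lemma}\label{lem:invariant}
If $H\in\cV_j$ is invariant, then so is $\Delta_*H$, and $\|\Delta_*H\|^2\le M_j\|H\|^2$ with $M_j=j(j+k-2)$. If $m=24$ and $k\le13$, one may take $M_4=2k+18$.
\end{lemma}

\begin{proof}
We have $\dot W(\Delta_*H)=\Delta\dot W(H)$ and $\Delta_*H=\Pi\Delta'H$. On polynomials of degree $j$, the self-adjoint operator $|y'|^2\Delta'$ is at most $j(j+k-2)$. This proves the first assertion.

Let $j=4$ and $B=\Delta_*H\in\cV_2$. Then $B_{il}=R_{i\mu l\nu}y^\mu y^\nu$ for an algebraic Weyl tensor $R$, with $\Delta B=0$ and $\|B\|^2=\frac32|R|^2$. Let $S$ be the trace free part of the projection onto $\R^k$, so that $|S|^2=km/n$. Then $\Delta'B=2K$, where $K_{il}=R_{i\mu l\nu}S_{\mu\nu}$. By the symmetries of $R$,
\[
 4|K|^2=R_{i\mu l\nu}\bigl(K_{il}S_{\mu\nu}+K_{\mu\nu}S_{il}-K_{i\nu}S_{\mu l}-K_{\mu l}S_{i\nu}\bigr).
\]
The tensor in parentheses has squared norm $4|K|^2|S|^2+4\langle K,S\rangle^2-8|KS|^2\le8|K|^2|S|^2$. Hence $|K|^2\le\frac12|R|^2|S|^2$, and $\|\Delta'B\|^2\le\frac{4km}{3n}\|B\|^2$.

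Put $q=|y'|^2+\frac15|y''|^2$. By invariance $B=\Pi q(\partial)H$, so $\|B\|^2=\langle H,qB\rangle\le\|H\|\,\|qB\|$. Commuting $q(\partial)$ with $q$, and using $q(\partial)B=\frac45\Delta'B$, we find
\[
 \|qB\|^2\le\Bigl(\frac{16}{25}\cdot\frac{4km}{3n}+2k+\frac{2m}{25}+8\Bigr)\|B\|^2\le(2k+18)\|B\|^2 .\qedhere
\]
\end{proof}

\subsection*{Positivity of the quadratic form}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
We must show that $\cQ(H,y\cdot\nabla H)>0$ if $\dot W(H)$ is invariant under $4D$ independent translations. The even and odd parts of $H$ can be treated separately. So we assume that all terms of $H$ have the parity of $D$, where $4\le D\le d$. Take $m=4D$ and $k=n-4D\ge2$.

Modulo trivial tensors, $H=\sum_j\sP H_j$ with $H_j\in\cV_j$ invariant. Put $x_j=\cQ(\sP H_j)^{1/2}$. Comparing the coefficients of $\Delta^lH_j$ for $l\le3$ gives
\[
 y\cdot\nabla\,\sP H_j=j\,\sP H_j+\sum_{l=1}^3\frac{2(-1)^{l-1}}{4^l(b_j)_{2l-1}}\sP\Delta_*^lH_j
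\]
modulo trivial tensors. Suppose that $\cQ(\sP\Delta_*K)\le4b_j^2t_j^2\cQ(\sP K)$ for all invariant $K\in\cV_j$. By the orthogonality in Lemma \ref{lem:diag} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:form}
 \cQ(H,y\cdot\nabla H)\ge\sum_jx_j\Bigl(jx_j-t_jx_{j-2}-\frac{t_jt_{j-2}}{2(b_j+1)}x_{j-4}
 -\frac{t_jt_{j-2}t_{j-4}}{4(b_j+1)(b_j+3)}x_{j-6}\Bigr),
\end{equation}
where $x_j=0$ for $j<2$.

We now determine admissible $t_j$. With $b=b_j$, we have $C_{j-2}/C_j=4b(b-1)$ and $c_{l-1}(b+2)/c_l(b)=4lb(b+1)/(b+l)$. By Lemma \ref{lem:diag}, it suffices that $t_j^2$ bound
\begin{equation}\label{eq:t}
 \frac1{\theta_j}\cdot\frac{\sum_l\Theta_{j-2l}\,\dfrac{4l(b_j^2-1)}{b_j+l}\,(j-2l)Y_l}{\sum_l(j-2l)Y_l},
\end{equation}
where the sums run over $l\ge0$ with $j-2l\ge2$. By Lemma \ref{lem:invariant},
\begin{equation}\label{eq:Y}
 Y_l\le\frac{M_{j-2l+2}}{4l(b_j+l-1)}\,Y_{l-1}.
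\end{equation}
The expression \eqref{eq:t} is a weighted average of a sequence that increases with $l$. It therefore increases with each ratio $Y_l/Y_{l-1}$. We define $t_j^2$ to be its value when equality holds in \eqref{eq:Y}, using $M_4=2k+18$ if $D=6$.

For fixed $D$, the factors in \eqref{eq:Y} increase with $n$. So $t_j^2$, $t_j^2/(b_j-1)$ and $t_j^2/(b_j+1)$ are nondecreasing in $n$. Since $b_j+1=b_{j-2}-1$, the coefficients of $x_jx_{j-2}$ and $x_jx_{j-4}$ in \eqref{eq:form} are largest in absolute value when $n=37$. The last coefficient occurs only for $j=8$. In that case $n\ge34$, so its denominator is at least $480$, and we use this value.

For $n=37$ we have $b_j=18.5-j$. The table lists upper bounds for $t_j^2$, obtained from \eqref{eq:t} and \eqref{eq:Y}. It also lists lower bounds for the successive pivots of the quadratic form \eqref{eq:form} with these rounded values inserted.
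\begin{center}
\begin{tabular}{ccllll}
\toprule
$D$&$k$&$j$&$M_j$&$t_j^2\le$&pivots $\ge$\\
\midrule
$4$&$21$&$4$&$92$&$24$&$2,\ 1$\\
$5$&$17$&$5$&$100$&$27$&$3,\ 2.7$\\
$6$&$13$&$4,\ 6$&$44,\ 102$&$14.9,\ 38$&$2,\ 2.1,\ 0.14$\\
$7$&$9$&$5,\ 7$&$60,\ 98$&$20,\ 40$&$3,\ 3.3,\ 3$\\
$8$&$5$&$4,\ 6,\ 8$&$28,\ 54,\ 88$&$11,\ 27,\ 45$&$2,\ 2.6,\ 2.8,\ 1.1$\\
\bottomrule
\end{tabular}
\end{center}
All pivots are positive. Since $x_j\ge0$, enlarging the $t_j$ only decreases the right side of \eqref{eq:form}. Hence $\cQ(H,y\cdot\nabla H)>0$.
\end{proof}

\begin{remark}\label{rem:44}
The second assertion of Proposition \ref{prop:algebra} fails for $n=44$. Let $R\ne0$ be an algebraic Weyl tensor on $\R^{20}$, extended by zero. Following \cite{Bre}, consider the tensors $|y'|^{2i-2}R_{\alpha\mu\beta\nu}y^\mu y^\nu$ for $i=1,2,3$. They have degree at most $6$ and are invariant under $24$ translations. By \eqref{eq:local}, the matrix of $\cQ(H,y\cdot\nabla H)$ in this basis is a positive multiple of
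\[
 \bigl((i+l)(il+10)\,\Gamma(9+i+l)\,\Gamma(21-i-l)\bigr)_{1\le i,l\le3},
\]
whose determinant is negative.
\end{remark}

\end{document}
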